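\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sZ}{\mathcal{Z}}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Disconnected Hilbert schemes by a dimension count]{Disconnected Hilbert schemes on $\PP^2\times\PP^1$\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cid-Ruiz's theorem that, over any field and for every $a\geq2$, the subschemes of $\PP^2\times\PP^1$ with Hilbert polynomial $2az_1+az_2+3a-2a^2$ form a disconnected Hilbert scheme.
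Beyond the construction of the Hilbert scheme, the proof needs only linear algebra in a bigraded ring.
Its main step is one telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne \cite{Hartshorne} proved that the subschemes of a projective space with a given Hilbert polynomial form a connected family.
Santos \cite{Santos} showed that the analogous statement fails for toric Hilbert schemes, and hence for the multigraded Hilbert schemes of Haiman and Sturmfels \cite{HS}.
For a product of projective spaces, the Hilbert scheme with a fixed multigraded Hilbert polynomial was constructed by Maclagan and Smith \cite{MS}, and Cid-Ruiz \cite{CR} recently discovered that it too can be disconnected.
(See \cite{Jeon,Ramkumar} for other recent examples of disconnected Hilbert and Quot schemes.)
The purpose of this note is to give a simpler proof of his theorem.

\begin{headthm}[Cid-Ruiz]\label{thm:main}
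For an integer $a\geq2$, put $p_a(z_1,z_2)=2az_1+az_2+3a-2a^2$.
Over every field $\kk$, the scheme $\Hilb_{p_a}(\PP^2_\kk\times_\kk\PP^1_\kk)$ is disconnected.
\end{headthm}

The heart of the matter is that lying on $L\times\PP^1$, for some line $L\subset\PP^2$, is an open condition on this Hilbert scheme.
The proof in \cite{CR}, which is the only earlier one we know, has three steps.
It classifies the subschemes in question as complete intersections by means of reflexive hulls, computes their cohomology by the K\"unneth formula, and applies the semicontinuity theorem.
We replace all three steps by a count of dimensions (Proposition~\ref{prop:count}), which shows that the condition holds exactly when certain vectors span a fiber of the tautological bundle.
No subscheme has to be classified, and no cohomology group is computed.

\section*{Acknowledgments}

The separating locus $\sZ_a$, the plan of describing it by both an open and a closed condition, and the two monomial ideals used below are due to Cid-Ruiz \cite{CR}.
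Bounding a Hilbert function by adding up the contributions of hyperplane sections is Castelnuovo's classical method (see \cite{Harris}).
What is new here is the spanning criterion of Proposition~\ref{prop:count} and its proof by a bigraded form of that method.

\section{Proofs of the results}

Fix a field $\kk$ and an integer $a\geq2$, and write $\sH_a:=\Hilb_{p_a}(\PP^2_\kk\times_\kk\PP^1_\kk)$.
Give $S:=\kk[x_0,x_1,x_2,y_0,y_1]$ the bigrading $\deg(x_i)=(1,0)$, $\deg(y_j)=(0,1)$.
Saturation always refers to the ideal generated by $S_{1,1}$.
For any point $\tau\in\sH_a$, closed or not, let $K$ be an algebraic closure of its residue field and put $S_K:=S\otimes_\kk K$.
Let $I_\tau\subset S_K$ be the saturated ideal of the corresponding subscheme, and set $R_\tau:=S_K/I_\tau$.
Dimensions are taken over $K$.

We recall the two facts that give the Hilbert scheme its usual map to a Grassmannian.
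They hold for any Hilbert polynomial and are part of the construction \cite[\S4 and \S6]{MS}.
For every sufficiently large integer $N$:
\begin{itemize}
\item we have $\dim (R_\tau)_{m,n}=p_a(m,n)$ for all $\tau\in\sH_a$ and all $m,n\geq N-1$;
\item the trivial bundle $S_{N,N}\otimes_\kk\OO_{\sH_a}$ has a locally free quotient $\sE$ whose geometric fiber at each $\tau$ is the quotient $(R_\tau)_{N,N}$ of $(S_K)_{N,N}$.
\end{itemize}
Fix such an $N\geq a$.
The key observation is that if two linear forms in the $x_i$ suffice in bidegree $(N,N)$, then two already suffice in bidegree $(1,0)$.

\begin{proposition}\label{prop:count}
For $\tau\in\sH_a$ and $R=R_\tau$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\dim R_{1,0}\leq2$.
\item[\rm(ii)] For some $u,v\in(S_K)_{1,0}$, the products $u^iv^{N-i}y_0^jy_1^{N-j}$ with $0\leq i,j\leq N$ span $R_{N,N}$.
\end{enumerate}
\end{proposition}

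\begin{proof}
(i) $\Rightarrow$ (ii): Take $u,v$ that span $R_{1,0}$.

(ii) $\Rightarrow$ (i):
Since $I_\tau$ is saturated and $K$ is infinite, a general form of bidegree $(1,0)$ or $(0,1)$ is a nonzerodivisor on $R$.
The spanning condition is open in $(u,v)$ and does not depend on the choice of basis $y_0,y_1$.
So we may assume that $u$ and $y_1$ are nonzerodivisors.
Then $B:=R/uR$ and $C:=R/y_1R$ satisfy
\begin{equation}\label{eq:steps}
\dim B_{m,n}=\dim R_{m,n}-\dim R_{m-1,n},
\qquad
\dim C_{m,n}=\dim R_{m,n}-\dim R_{m,n-1}.
\end{equation}
In particular, $\dim B_{N,N}=2a$ and $\dim C_{N,N}=a$.
For $0\leq m,n\leq N$ this gives three bounds.
\begin{enumerate}
\item[(a)] $\dim B_{m,0}\geq1$, since $B_{m,0}=0$ would force $B_{N,N}=0$.
\item[(b)] $\dim C_{a-1,n}\geq a$.
Otherwise $f(u,v)y_0^n=0$ in $C$ for some nonzero $f\in K[s,t]_{a-1}$.
By (ii), the map $F\mapsto F(u,v)y_0^N$ then induces a surjection $(K[s,t]/(f))_N\to C_{N,N}$.
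This is impossible, as the source has dimension $a-1$.
\item[(c)] $\dim B_{m,N}\geq2a$, since (ii) gives $B_{N,N}=v^NB_{0,N}\subset v^{N-m}B_{m,N}$.
\end{enumerate}
Now add up the differences \eqref{eq:steps} along the lattice path
\[
(1,0)\;\longrightarrow\;(a-1,0)\;\longrightarrow\;(a-1,N)\;\longrightarrow\;(N,N).
\]
Its three segments have $a-2$, $N$ and $N-a+1$ steps; this is where $a\geq2$ is needed.
Applying (a), (b) and (c) to them in turn, we get
\[
\dim R_{N,N}-\dim R_{1,0}\;\geq\;(a-2)+aN+2a(N-a+1)\;=\;p_a(N,N)-2.
\]
As $\dim R_{N,N}=p_a(N,N)$, this is (i).
\end{proof}

Both conditions concern the rank of a map of vector bundles.
The first bounds a rank from above, and the second bounds one from below.

\begin{corollary}\label{cor:clopen}
The set $\sZ_a:=\{\tau\in\sH_a\mid\dim(R_\tau)_{1,0}\leq2\}$ is closed and open in $\sH_a$.
\end{corollary}

\begin{proof}
Multiplication defines a map of vector bundles $S_{1,0}\otimes_\kk\OO_{\sH_a}\to (S_{N-1,N})^*\otimes_\kk\sE$.
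Its kernel at $\tau$ consists of the forms $\ell$ with $\ell S_{N-1,N}\subset I_\tau$, which by saturation means $\ell\in I_\tau$.
So $\sZ_a$ is the locus where this map has rank at most $2$, and it is closed.

Let $\mathbb{A}^6$ be the space of pairs $(u,v)$ of forms of bidegree $(1,0)$.
The products in Proposition~\ref{prop:count}(ii) are sections of the pullback of $\sE$ to $\sH_a\times_\kk\mathbb{A}^6$, and the locus where they span the fiber is open.
By the proposition, $\sZ_a$ is the image of this locus under the projection to $\sH_a$, which is an open map.
\end{proof}

It remains to find one point inside $\sZ_a$ and one outside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Following \cite{CR}, consider the ideals
\[
I_1=(x_0,\;x_1^ay_0^{2a})\qquad\text{and}\qquad I_2=(x_0^{2a},\;x_0y_0,\;x_1^ay_0).
\]
For $m,n\geq2a$, the number of monomials of bidegree $(m,n)$ outside $I_1$ is
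\[
(m+1)(n+1)-(m-a+1)(n-2a+1)\;=\;p_a(m,n).
\]
For $I_2$, counting separately the monomials that are and are not divisible by $y_0$ gives
\[
an+\sum_{i=0}^{2a-1}(m-i+1)\;=\;p_a(m,n).
\]
So both ideals define points of $\sH_a$.
The first point lies in $\sZ_a$ because $x_0\in I_1$.
The second does not, because the saturation of $I_2$ is contained in the saturated ideal $(x_0^{2a},y_0)$, which is zero in bidegree $(1,0)$.
By Corollary~\ref{cor:clopen}, $\sZ_a$ and its complement split $\sH_a$ into two nonempty open sets.
\end{proof}

\begin{remark}
The count uses neither the number of variables $x_i$ nor the ratio of the two leading coefficients.
With $d,e$ in place of $a,2a$, the same proof shows that
\[
\Hilb_{ez_1+dz_2+d+e-de}(\PP^r_\kk\times_\kk\PP^1_\kk)
\]
is disconnected whenever $r\geq2$, $d\geq2$ and $e\geq2d$.
The two points can be taken inside $\PP^2_\kk\times_\kk\PP^1_\kk$.
One is $V(x_0,x_1^dy_0^e)$, and the other is the disjoint union of $V(x_0^e,x_0y_0,x_1^dy_0)$ and a finite scheme of degree $(e-1)(e-2d)/2$.
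\end{remark}

\end{document}
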